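# A lacunarity dichotomy for bounded and dense trajectories on homogeneous spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Gamma$ be an irreducible non-uniform lattice in a semisimple Lie group $G$, and let $F\subset G$ be an arbitrary subset. If $F$ is lacunary, the points of $G/\Gamma$ with bounded $F$-trajectory form a hyperplane absolute winning set. If $F$ is not lacunary, the points with dense $F$-trajectory form such a set. We prove the same dichotomy on horospherical orbits. This settles, for winning sets, a question of Kleinbock and Neckrasov.

## 1. Introduction

Throughout, $G$ is a connected semisimple real Lie group with trivial centre and no compact factors, $\Gamma$ is an irreducible non-uniform lattice, and $X=G/\Gamma$. The space of unimodular lattices is of this form. For $F\subset G$ put
$$\mathcal B(F)=\{y\in X: Fy\text{ is bounded}\},\qquad \mathcal D(F)=\{y\in X: Fy\text{ is dense}\}.$$

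A set is *thick* if it has full Hausdorff dimension in every nonempty open set. The *hyperplane absolute winning* (HAW) sets of [BFKRW] are thick and are winning for Schmidt's game. Their class is closed under countable intersections and diffeomorphisms. On a manifold, winning properties are understood in coordinate charts.

### Previous results

Extending work of Dani [Da], Kleinbock and Margulis [KM] proved that $\mathcal B(F)$ is thick for every non-quasiunipotent one-parameter semigroup $F$. An, Guan and Kleinbock [AGK] conjectured that it is HAW for Ad-diagonalizable one-parameter groups. The related problem on weighted badly approximable points was solved for vectors by Beresnevich, Nesharim and Yang [BNY], and for matrices by Wu [W1]. Wu [W2] then proved the conjecture for all Lie groups and lattices.

In the other direction, $\mathcal B(F)$ is small for unipotent groups [Ra] and for the diagonal group acting on $\mathrm{SL}_n(\mathbb R)/\mathrm{SL}_n(\mathbb Z)$, $n\ge3$ [EKL].

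All these results concern groups or semigroups. Kleinbock and Neckrasov [KN] asked under what conditions $\mathcal B(F)$ is thick for an *arbitrary* subset $F$, both in $X$ and along horospherical orbits. They proved thickness for quasi-rays in the super-expanding cone.

### New results

Let $\|g\|$ be the operator norm of $\mathrm{Ad}\,g$, and fix a right-invariant Riemannian metric on $G$.

**Definition.** A set $F\subset G$ is *lacunary* if there is $M$ such that every shell $\{g\in F: R\le\|g\|<2R\}$ can be covered by $M$ unit balls.

For example, any sequence with $\|g_{n+1}\|\ge 2\|g_n\|$ is lacunary.

**Theorem A.** *Let $F$ be any subset of $G$.*

*(a) If $F$ is lacunary, then $\mathcal B(F)$ is HAW.*

*(b) If $F$ is not lacunary, then $\mathcal D(F)$ is HAW.*

Two winning sets intersect, whereas $\mathcal B(F)\cap\mathcal D(F)=\varnothing$. Hence **$\mathcal B(F)$ is winning if and only if it is HAW, if and only if $F$ is lacunary.**

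For the horospherical version we use the setting of [KN]. Let $U\ne\{e\}$ be the expanding horospherical subgroup of an Ad-diagonalizable element. Let $G_U$ be the product of the simple factors to which $U$ projects nontrivially. Let $A=\exp\mathfrak a$ be a maximal connected $\mathbb R$-diagonalizable subgroup of $G_U$ containing an element $b$ whose expanding horospherical subgroup is $U$.

The *super-expanding cone* $\mathfrak s_{\mathfrak u}^+$ consists of the elements of $\mathfrak a$ with only positive eigenvalues on $\mathfrak u=\mathrm{Lie}\,U$ and on the fixed space $V^U$ of every nontrivial irreducible representation $V$ of $G_U$. See [Sh] and [KN, §2] for explicit descriptions.

**Theorem B.** *Let $\mathfrak s\subset\mathfrak s^+_{\mathfrak u}\cup\{0\}$ be a closed cone, let $F$ be any subset of $\exp\mathfrak s$, and let $y\in X$.*

*(a) If $F$ is lacunary, then $\{u\in U:uy\in\mathcal B(F)\}$ is HAW in $U$.*

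*(b) If $F$ is not lacunary, then $\{u\in U:uy\in\mathcal D(F)\}$ is HAW in $U$.*

**Corollary C.**

1. *$\mathcal B(F)$ is HAW for every non-quasiunipotent one-parameter semigroup $F$, diagonalizable or not.*
2. *The sets shown to be thick in [KN, Theorems 1.4 and 1.5] are HAW. In particular, for countably many systems of quasimultiplicative weight functions, the matrices badly approximable for all of them form a thick set.*
3. *Let $(u_t)$ be a nontrivial unipotent one-parameter subgroup and $E\subset\mathbb N$. If $\sup_R\#(E\cap[R,2R])<\infty$, then $\{u_ty:t\in E\}$ is bounded for a HAW set of $y$. Otherwise it is dense for a HAW set of $y$.*
4. *Given $y\in X$ and an infinite sequence of distinct rays $F_i\subset\exp\mathfrak s$, there is a HAW set of $u\in U$ such that every $F_iuy$ is bounded but $\bigcup_iF_iuy$ is dense.*

*Proof.* (1) Here $\|g_t\|\asymp t^ke^{\lambda t}$ for $t\ge1$, with $\lambda>0$, so $F$ is lacunary.

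(2) A quasi-ray lies within bounded distance of a sequence $\exp v_n$ along which every root of $\mathfrak u$ increases by a definite amount at each step. Since $\|g\|\asymp\|\mathrm{Ad}\,g|_{\mathfrak u}\|$ on $\exp\mathfrak s$ (Lemma 3.2), this sequence is lacunary. Boundedness is unaffected by passing to the adjoint group. The Diophantine statement follows from [KN, Observation 4.3 and Proposition 4.4].

(3) Use $\|u_t\|\asymp t^k$ with $k\ge1$.

(4) Each ray is lacunary, and the union is not. ∎

We do not determine the Hausdorff dimension of $\mathcal B(F)$ for non-lacunary $F$.

Theorem A(a) has an analogue for lacunary sequences of toral endomorphisms [BFK]. The toral analogue of (b) is false. Indeed, the set $\{10^i+10^j\}$ has unboundedly many elements in dyadic intervals. Yet $(10^i+10^j)x\in[0,2/9]$ modulo $1$ for every $x$ with decimal digits in $\{0,1\}$, and this Cantor set meets every HAW set.

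### Method

By a criterion of [BNY], it suffices to find one suitable point on each sufficiently regular fractal.

For (a), we treat each $g\in F$ separately and pass an expansion property from scale $1$ down to scale $1/\|g\|$. As in [BNY, W1, W2], the main tool is quantitative nondivergence. The inductive step is inspired by the avoidance principle of [LMMS], and the elements of $F$ are combined by the argument of Peres and Schlag [PS].

For (b), magnifying the fractal turns a crowded shell into many unipotent orbits, all sampled along one fractal set of times. We apply the shearing argument of Ratner and Margulis to one pair of orbits at a time. Dani–Margulis linearization [DM] keeps the other orbits in general position. Iterating produces combinatorial cubes of arbitrarily large dimension, and finally a dense unipotent half-orbit.

## 2. Fractal measures and polynomials

Fix $C_0,\alpha,\delta_0>0$. A nonzero Radon measure $\nu$ on $\mathbb R^d$ is *regular up to scale $\rho$* if
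$$C_0^{-1}r^\alpha\le\nu(B(x,r))\le C_0r^\alpha,\qquad \nu\big(B(x,r)\cap L^{(\varepsilon r)}\big)\le C_0\varepsilon^{\delta_0}r^\alpha$$
for all $x\in\operatorname{supp}\nu$, $0<r\le\rho$, $\varepsilon>0$ and affine hyperplanes $L$. Here $B(x,r)$ is a closed ball and $L^{(t)}$ is the $t$-neighbourhood of $L$.

We call such balls $B=B(x,r)$ *admissible*, and put $\nu_B=\nu|_B/\nu(B)$. The concentric ball of radius $\lambda r$ is denoted $\lambda B$. Multiplying $\rho$ by a fixed factor changes only $C_0$.

The following is all we need about the game.

**Criterion** [BNY, Proposition 11]. *A Borel subset of $\mathbb R^d$ is HAW if and only if it meets the support of every compactly supported measure that is regular up to some scale, for some constants.*

For a subset $S$ of an open ball $O$, apply this to $S\cup(\mathbb R^d\setminus O)$. It follows that $S$ is HAW on $O$ if it meets every such support contained in $O$.

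Write $\|f\|_B=\sup_B\|f\|$. For polynomial maps of bounded degree and a ball $B$ of radius $r$, we have $\|f\|_{3B}\ll\|f\|_B$ and Markov's inequality $r\|\nabla f\|_B\ll\|f\|_B$.

In this section $B$ is admissible, $0<\varepsilon<1$, and all polynomials have bounded degree. The exponent $\delta>0$, which we decrease when necessary, and the implied constants depend only on the regularity constants, degrees and dimensions. The first lemma is standard (cf. [KLW]); the proof shows the uniformity we need.

**Lemma 2.1.** *For a polynomial map $f$, we have $\nu_B(\|f\|<\varepsilon\|f\|_B)\ll\varepsilon^\delta$.*

*Proof.* We may assume that $f$ is scalar, $B$ has radius $1$, and $\|f\|_B=1$. Induct on the degree. If $\|\nabla f\|_B\le1/4$, then $|f|\ge1/2$ on $B$. Otherwise the inductive hypothesis lets us discard the set where $\|\nabla f\|<\varepsilon^{1/4}$.

Cover the rest of $\{|f|<\varepsilon\}\cap B\cap\operatorname{supp}\nu$ by $O(\varepsilon^{-\alpha/2})$ balls of radius $\varepsilon^{1/2}$ centred in it. In each ball, Taylor's formula confines $\{|f|<\varepsilon\}$ to an $O(\varepsilon^{3/4})$-neighbourhood of a hyperplane. The total measure is $O(\varepsilon^{\delta_0/4})$. ∎

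**Lemma 2.2** (quantitative nondivergence). *Let $h(x):\mathbb R^k\to\mathbb R^l$ be injective linear maps depending polynomially on $x$. Suppose that $\sup_{x\in B}\operatorname{covol}(h(x)\Lambda)\ge1$ for every nonzero subgroup $\Lambda\subset\mathbb Z^k$. Then*
$$\nu_B\big(\|hv\|<\varepsilon\text{ for some }v\in\mathbb Z^k\setminus\{0\}\big)\ll\varepsilon^\delta.$$

This is [KLW, Theorem 4.3], in the form [Kl, Theorem 2.2], applied to $(h^Th)^{1/2}\in\mathrm{GL}_k(\mathbb R)$. Lemma 2.1 supplies the goodness hypothesis. It also shows that suprema over $B$ and over $B\cap\operatorname{supp}\nu$ are comparable.

**Lemma 2.3.** *Let $(f_j)$ be countably many polynomial maps with $\|f_j\|_B\ge1$. Let $E$ be the set of points of $3B$ where $\|f_j\|\le1$ for at least three $j$. Then*
$$\nu_B(\|f_j\|<\varepsilon\text{ for some }j)\ll\varepsilon^\delta+\nu_{3B}(E).$$

*Proof.* Call $x\in B\cap\operatorname{supp}\nu$ *clean* if $\nu(B'\cap E)\le\nu(B')/2$ for all balls $B'$ centred at $x$. By the maximal inequality, the other points have measure $\ll\nu(E)$.

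Fix $j$. For clean $x$ with $\|f_j(x)\|<\varepsilon$, choose a ball $B_x\subset3B$ centred at $x$ with $\|f_j\|_{B_x}=1$. Lemma 2.1 gives
$$\nu(B_x\cap\{\|f_j\|<\varepsilon\})\ll\varepsilon^\delta\nu(B_x\setminus E).$$
By the Besicovitch covering theorem, the set of these $x$ has measure $\ll\varepsilon^\delta\nu(\{\|f_j\|\le1\}\cap3B\setminus E)$. Sum over $j$. Each point of $3B\setminus E$ is counted at most twice. ∎

## 3. Test sets and charts

Let $m=\dim G$. Identify $G$ with $\mathrm{Ad}\,G\subset\mathrm{SL}(\mathfrak g)$, and write $g\cdot Y=\mathrm{Ad}(g)Y$. Let $\kappa$ be the Killing form and $\iota$ a Cartan involution, with maximal compact subgroup $K$. Norms come from the inner product $-\kappa(\cdot,\iota\,\cdot)$. From now on constants may depend on $G$ and $\Gamma$.

A *test set* is a closed, discrete, $\Gamma$-invariant subset $\mathcal V$ of a finite-dimensional representation of $G$ that contains no $G$-fixed vector. One example is $\Gamma\setminus\{e\}\subset\operatorname{End}\mathfrak g$, with the conjugation action.

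**Lemma 3.1.** *If $W\subset G$ is a subgroup and $W\Gamma$ is dense in $G$, then $W$ fixes no vector of a test set. In particular, this holds when $W$ is a simple factor of $G$.*

*Proof.* If $W$ fixes $v\in\mathcal V$, then $Gv\subset\overline{\Gamma Wv}\subset\mathcal V$. Connectedness gives $Gv=\{v\}$. The last assertion follows from irreducibility of $\Gamma$. ∎

For polynomial maps $\Phi,\Phi':\mathbb R^d\to G$ put
$$\sigma_{\mathcal V}(\Phi,B)=\inf_{v\in\mathcal V}\|\Phi v\|_B,\qquad \tau(\Phi,\Phi',B)=\inf_{\gamma\in\Gamma}\|\Phi'\gamma\Phi^{-1}\|_B .$$

### The test set describing the cusps

*Real rank at least two.* By Margulis arithmeticity (see [Mo, Chapter 5]), $\mathfrak g$ has a $\mathbb Q$-simple rational form containing a $\Gamma$-invariant lattice $\mathfrak g_{\mathbb Z}$, and the map $h\Gamma\mapsto h\cdot\mathfrak g_{\mathbb Z}$ is proper. Scale $\mathfrak g_{\mathbb Z}$ so that it is closed under brackets, and scale the inner product so that it has covolume $1$. Let $\mathcal V_0$ consist of the nonzero decomposable vectors of $\bigwedge^k\mathfrak g_{\mathbb Z}$, $0<k<m$. This is a test set because there are no proper nonzero rational ideals.

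*Real rank one.* Let $\mathfrak n$ be the Lie algebra of a maximal unipotent subgroup. Let $p$ be a unit vector spanning the line $\bigwedge^{\dim\mathfrak n}\mathfrak n\subset\bigwedge^{\dim\mathfrak n}\mathfrak g$. The horoballs of $K\backslash G$ are the sets $\{Kh:\|hv\|<1\}$ with $v\in Gp=\mathbb R_{>0}Kp$. By [GR] there is a $\Gamma$-invariant family of disjoint horoballs whose complement is compact modulo $\Gamma$. Let $\mathcal V_0$ be the set of vectors defining them. The family is locally finite, so $\mathcal V_0$ is a test set.

Proportional vectors of $\mathcal V_0$ agree up to sign. A non-proportional pair can be moved by $G$ to $(\pm tp,\pm t\,\iota p)$ with $t>0$, and disjointness forces $t\ge1$. Extending $\kappa$ to the exterior power, we obtain
$$|\kappa(v,v')|\ge1\quad\text{for non-proportional }v,v'\in\mathcal V_0.\tag{3.1}$$

Write $\sigma=\sigma_{\mathcal V_0}$ and $\ell(h\Gamma)=\inf_{v\in\mathcal V_0}\|hv\|$. In both cases the sets $\{\ell\ge\varepsilon\}\subset X$ are compact. Moreover, for admissible $B$ and $\Phi$ of bounded degree,
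$$\sigma(\Phi,B)\ge1\quad\Longrightarrow\quad\nu_B\big(\ell(\Phi\Gamma)<\varepsilon\big)\ll\varepsilon^\delta.\tag{3.2}$$
In higher rank this follows from Lemma 2.2 and Minkowski's theorem. In rank one it is Lemma 2.3 with $E=\varnothing$.

### Charts

We prove Theorems A and B together. Fix $h\in G$.

* **Case A.** Put $d=m$. Choose a basis $Z_1,\dots,Z_m$ of $\mathfrak g$ consisting of nilpotent elements, and set $\phi(x)=\exp(x_1Z_1)\cdots\exp(x_mZ_m)h$. Let $O$ be a small open ball about $0$, so that $x\mapsto\phi(x)\Gamma$ is a chart near $\overline O$.
* **Case B.** Identify $\mathfrak u$ with $\mathbb R^d$ and set $\phi(x)=\exp(x)h$. Let $O$ be any open ball, and assume $F\subset\exp\mathfrak s$.

In both cases $\phi$ is polynomial. So is its logarithmic derivative $Y(x):\mathbb R^d\to\mathfrak g$, defined by $Y(x)a=(\partial_a\phi)(x)\phi(x)^{-1}$. Constants may depend on these data.

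**Lemma 3.2.** *Fix a ball $B\subset\mathbb R^d$, and let $g,g'$ range over $F$.*

*(i) $\|g\cdot Y(x)\|\asymp\|g\|$ for $x\in O$.*

*(ii) For every test set, $\sigma_{\mathcal V}(g\phi,B)\to\infty$ as $g\to\infty$. Moreover, $\sigma(g\phi,B)\gg\|g\|^\beta$ for some $\beta>0$.*

*(iii) $\tau(g\phi,g'\phi,B)\to\infty$ as $g'\to\infty$ and $\operatorname{dist}(g,g')\to\infty$.*

*Proof.* (i) In Case A, $Y(x)$ is uniformly invertible. In Case B it is uniformly invertible onto $\mathfrak u$, so we need $\|g|_{\mathfrak u}\|\asymp\|g\|$. Choose a positive root system for which $\log g$ is dominant. It contains all roots of $\mathfrak u$, so $\log b$ is dominant too. Hence the highest root of each simple factor of $G_U$ occurs in $\mathfrak u$, as required.

(ii) We first show that for each representation $V$ there is $\beta>0$ with the following property. For every $g\in F$, some simple factor $G_i$ satisfies
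$$\|g\phi v\|_B\gg\|v\|+\|g\|^\beta\operatorname{dist}(v,V^{G_i})\qquad(v\in V).\tag{3.3}$$

In Case A, choose $G_i$ with $\|g|_{\mathfrak g_i}\|=\|g\|$. We may assume that $V$ is irreducible. Then $\phi(B)v$ spans $V$ for every $v\ne0$. Compactness gives $\|\Theta\phi v\|_B\gg\|\Theta\|\|v\|$ for all $\Theta\in\operatorname{End}V$. Now $\|g|_V\|\ge1$. If $G_i$ acts nontrivially, then $\|g|_V\|\gg\|g\|^\beta$ by the Cartan decomposition, because a nonzero dominant weight of a simple group has a positive coefficient on every simple root.

In Case B, let $G_i$ be any simple factor of $G_U$. Replacing $v$ by $hv$ and decomposing $V$, we may assume that $h=e$ and that $V$ is a nontrivial irreducible $G_U$-module. Let $\pi:V\to V^U$ be an $A$-equivariant projection. For $v\ne0$, the span of $Uv$ contains a nonzero $U$-fixed vector. Thus $\|\pi\phi v\|_B\gg\|v\|$. Since $\mathfrak s$ is a closed subcone, $g$ expands $V^U$ by a factor $\gg\|g\|^\beta$. This proves (3.3).

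The first assertion of (ii) follows from (3.3), discreteness and Lemma 3.1. For the second, it suffices to have $\operatorname{dist}(v,V^{G_i})\gg\|v\|^{-c}$ on $\mathcal V_0$ for some $c>0$. In rank one the distance is $\asymp\|v\|\gg1$. In higher rank, $V^{G_i}$ is defined over a number field and does not contain the integral vector $v$, so this is Liouville's inequality.

(iii) Suppose that along a sequence the polynomials $q=g'\phi\gamma\phi^{-1}g^{-1}$ are bounded on $B$. Then $q$, $q^{-1}$ and their derivatives are bounded on every bounded set.

In Case A, we have
$$(\partial_aq)q^{-1}=g'\phi\cdot(Z-\gamma\cdot Z),\qquad Z=\phi^{-1}\cdot Ya.$$
Hence $\|g'\phi\cdot(Z-\gamma\cdot Z)\|_{\overline O}\ll\|Z\|$ for all $Z\in\mathfrak g$. By (3.3), $\gamma$ is bounded, so we may assume that it is constant. Since $g'\to\infty$, (3.3) also shows that $\gamma$ centralizes a simple factor. Lemma 3.1 gives $\gamma=e$. Then $g'g^{-1}$ is bounded, a contradiction.

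In Case B, differentiating at $0$ gives $g'\cdot Z-q(0)g\cdot Z=O(\|Z\|)$ for $Z\in\mathfrak u$. Neither $g$ nor $g'$ contracts a root vector $Z\in\mathfrak u$, so $\|g'\cdot Z\|\asymp\|g\cdot Z\|$ for these vectors. The roots of $\mathfrak u$ span $\mathfrak a^*$. Again $g'g^{-1}$ is bounded. ∎

For the rest of the paper, $\mu$ is a measure with compact support in $O$ that is regular up to scale $1$. The sets $\mathcal B(F)$ and $\mathcal D(F)$ are Borel. By the criterion, both theorems reduce to the following.

**Proposition 3.3.** *(a) If $F$ is lacunary, then $F\phi(x)\Gamma$ is bounded for some $x\in\operatorname{supp}\mu$.*

*(b) If $F$ is not lacunary, then $F\phi(x)\Gamma$ is dense for some $x\in\operatorname{supp}\mu$.*

## 4. Lacunary sets

The next proposition says that if every cusp vector becomes large somewhere on a ball, then at most points no short cusp vector is nearly annihilated by a prescribed direction.

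**Proposition 4.1.** *There is $\theta\ge2$ such that the following holds for all large $T$. Let $B$ be admissible for $\nu$. Let $\Phi:\mathbb R^d\to G$ and $Z:\mathbb R^d\to\mathfrak g$ be polynomial maps of bounded degree with*
$$\sigma(\Phi,B)\ge T^\theta,\qquad\|Z\|_B=1,\qquad\|\kappa(Z,Z)\|_{3B}\le T^{-\theta}.$$
*Then, for $x$ outside a set of $\nu_B$-measure $O(T^{-\delta})$, every $v\in\mathcal V_0$ satisfies*
$$\|\Phi(x)v\|\ge T\quad\text{or}\quad\|Z(x)\Phi(x)v\|\ge T^{-\theta}.\tag{4.1}$$
*Here $Z(x)$ acts by the derived representation.*

*Proof in higher rank.* Put $S=T^{2m+1}$ and $\theta=(2m+1)(2m+2)$. The lattice $\Lambda_x=\Phi(x)\cdot\mathfrak g_{\mathbb Z}$ is unimodular and closed under brackets. Adjoining a coordinate, as in [BKM], apply Lemma 2.2 to the maps
$$\mathfrak g_{\mathbb Z}^*\ni\xi_0\longmapsto\big(S^{-2}\xi,\ S^{2m}\xi(Z(x))\big),\qquad\xi=\xi_0\circ\Phi(x)^{-1}\in\Lambda_x^*.$$
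For a subgroup of rank less than $m$, duality shows that the supremum of the covolume of its image is at least $S^{-2m}\sigma(\Phi,B)\ge1$. For a subgroup of rank $m$, the covolume is at least $\|Z(x)\|$. So the lemma applies. Use it with $\varepsilon=2/S$, together with (3.2). Outside a set of measure $O(T^{-\delta})$, we obtain $\ell(\Phi(x)\Gamma)\ge1/T$ and
$$|\xi(Z(x))|\ge S^{-2m-1}\quad\text{whenever }\xi\in\Lambda_x^*,\ 0<\|\xi\|<S.\tag{4.2}$$

Fix such an $x$. Suppose that $w=\Phi(x)v$ has norm less than $T$. We may assume that $v$ is primitive. Let $L\subset\mathfrak g$ be the subspace represented by $w$. The lattices $L\cap\Lambda_x$ and $L^\perp\cap\Lambda_x^*$ both have covolume $\|w\|$, and their nonzero vectors have length at least $1/T$. By Minkowski's second theorem, they contain bases of $L$ and $L^\perp$ whose vectors have length at most $T^m$.

Since $L$ is not an ideal, there are basis vectors $e\in L$ and $\zeta\in L^\perp$ for which the functional $\xi=\zeta([\,\cdot\,,e])$ is nonzero. It belongs to $\Lambda_x^*$ and has norm less than $S$. Expanding $Z(x)w$ in an orthonormal basis adapted to $e$, $L$ and $\zeta$ gives
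$$\|Z(x)w\|\ge\|w\|\,\frac{|\zeta([Z(x),e])|}{\|e\|\,\|\zeta\|}\ge T^{-1-2m}S^{-2m-1}=T^{-\theta}.$$

*Proof in rank one.* Consider unit vectors $Z\in\mathfrak g$ and $w,w'\in Kp$. If $\kappa(w,w')\neq0$, then $w$ and $w'$ are not proportional. Their common annihilator is then the Lie algebra of a compact subgroup, on which $\kappa$ is negative definite. The Łojasiewicz inequality on this compact semialgebraic set therefore gives $c>0$ with
$$\|Zw\|+\|Zw'\|+|\kappa(Z,Z)|\gg|\kappa(w,w')|^c.\tag{4.3}$$

Take $\theta=4c+5$ and put $f_v=(T^{-2}\Phi v,\ T^{\theta-1}Z\Phi v)$. Then $\|f_v\|_B\ge1$.

Suppose that $x\in3B$, $\|Z(x)\|\ge1/T$, and $\|f_v(x)\|,\|f_{v'}(x)\|\le1$ for non-proportional $v,v'$. By (3.1), the norms of $\Phi(x)v$ and $\Phi(x)v'$ lie in $[T^{-2},T^2]$. Normalize these two vectors and $Z(x)$. The left side of (4.3) is then at most $3T^{4-\theta}$, and the right side is at least $T^{-4c}$. This is impossible for large $T$.

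Thus the set $E$ of Lemma 2.3 lies in $\{\|Z\|<1/T\}$, and $\nu_{3B}(E)\ll T^{-\delta}$. Outside a set of measure $O(T^{-\delta})$, that lemma gives $\|f_v\|\ge2/T$ for all $v$. This implies (4.1). ∎

**Corollary 4.2.** *Let $g\in F$, $R=\|g\|$ and $\Phi=g\phi$. Suppose that $T$ is large, $T^{\theta+2}\le R$, and $B$ is admissible for $\mu$ with $\sigma(\Phi,B)\ge T^\theta$. Then, outside a set of $\mu_B$-measure $O(T^{-\delta})$,*
$$\sigma\Big(\Phi,B\big(x,\tfrac{T^{\theta+2}}{2R}\big)\Big)\ge T\quad\text{and}\quad\ell(\Phi(x)\Gamma)\ge1/T.\tag{4.4}$$

*Proof.* By Lemma 3.2(i), there is a unit vector $a$ with $R':=\|g\cdot Ya\|_B\asymp R$. Put $Z=g\cdot Ya/R'$. Invariance of $\kappa$ gives $\kappa(Z,Z)=O(R^{-2})$ on $3B$, so Proposition 4.1 applies. In the second alternative of (4.1), $\|\partial_a(\Phi v)(x)\|\gg RT^{-\theta}$. By Markov's inequality, the supremum of $\|\Phi v\|$ on the ball in (4.4) is then $\gg T^2$. The bound on $\ell$ is (3.2). ∎

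*Proof of Proposition 3.3(a).* Replacing $F$ by a net in $F$, we may assume that each shell has at most $M$ elements. We may also discard finitely many elements. By Lemma 3.2(ii), fix $\beta\in(0,1/2)$ such that $\sigma(g\phi,B)\ge\|g\|^\beta$ for all $g\in F$ and all unit balls $B$ centred in $O$.

**The sets to be avoided.** Let $T_0$ be large, and put $T_j=T_0^{\theta^j}$. Discard the $g$ with $\|g\|^\beta<T_1$. For $g\in F$ with norm $R$, let $J$ be maximal with $T_{J+1}\le R^\beta$. Put
$$r_j=T_j^{\theta+2}/R\quad(0\le j\le J),\qquad r_{J+1}=1.$$
Then $r_j\le1$, and $T_0\le Rr_{j+1}\le T_j^c$ for $0\le j\le J$, with $c$ independent of $g$, $j$ and $T_0$.

For $j\le J$, call $x\in\operatorname{supp}\mu$ *$j$-good* if
$$\sigma(g\phi,B(x,r_j))\ge T_j\quad\text{and}\quad\ell(g\phi(x)\Gamma)\ge T_j^{-2}.$$
The first inequality always holds for $j=J+1$, and we call every point $(J+1)$-good. Let $E_{g,j}$ be the set of points that are $(j+1)$-good but not $j$-good. A point outside $\bigcup_jE_{g,j}$ satisfies
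$$\ell(g\phi(x)\Gamma)\ge T_0^{-2}.\tag{4.5}$$

Choose nested Borel partitions of $\operatorname{supp}\mu$ whose cells of generation $n\ge0$ have diameter at most $2^{-n}$ and measure $\gg2^{-\alpha n}$ (see [KRS]). Define $n=n(g)$ by $2^{n-1}\le R<2^n$. Let $\widetilde E_{g,j}$ be the union of the cells of generation $n$ that meet $E_{g,j}$.

If $x,x'\in O$ and $|x-x'|\le1/R$, then $g\phi(x)$ and $g\phi(x')$ are a bounded distance apart, and $B(x',r_j/2)\subset B(x,r_j)$. Thus (4.4), with $T=T_j$, fails throughout $\widetilde E_{g,j}$.

Define $k=k(g,j)$ by $2^{k-n}\le r_{j+1}<2^{k-n+1}$. Then $1\le k\le n$ and $2^k\le2T_j^c$. A cell $Q$ of generation $n-k$ meeting $\widetilde E_{g,j}$ contains a $(j+1)$-good point $x$. It lies in $B(x,r_{j+1})$ and has comparable measure. Corollary 4.2 gives
$$\mu(Q\cap\widetilde E_{g,j})\ll T_j^{-\delta}\mu(Q).\tag{4.6}$$

**Avoiding them simultaneously.** We follow [PS]. Let $S_n$ be the complement in $\operatorname{supp}\mu$ of all $\widetilde E_{g,j}$ with $n(g)\le n$. It is a union of cells of generation $n$. Choose $\eta\in(0,1)$, independent of $T_0$, such that $(1-\eta)^{-k(g,j)}\le2T_j^{\delta/2}$ for all $g,j$.

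We claim that $\mu(S_n)\ge(1-\eta)\mu(S_{n-1})$ for all $n\geq1$. Assuming this for smaller indices, (4.6) gives
$$\mu(S_{n-1}\setminus S_n)\ll\sum_{n(g)=n}\sum_jT_j^{-\delta}\mu(S_{n-k(g,j)})\ll M\sum_{j\ge0}T_j^{-\delta/2}\,\mu(S_{n-1}).$$
For $T_0$ large enough, this proves the claim.

So every $S_n$ is nonempty. Condition (4.5) is closed, so a point of $\bigcap_n\overline{S_n}$ satisfies it for every $g\in F$. ∎

## 5. Generic limits and shearing

Let $\mathcal P$ be the closed set of linear maps $P:\mathbb R^d\to\mathfrak g$ whose image consists of commuting nilpotent elements. For $P\in\mathcal P$, the map $u_P(s)=\exp(Ps)$ is a polynomial homomorphism.

A *jet* is a pair $(P,y)\in\mathcal P\times X$. It is *generic* if $u_P(\mathbb R^d)y$ is dense in $X$. Two jets are *locked* if they have the form $(P,y)$ and $(z\cdot P,zy)$ for some $z\in G$.

Let $\mathcal H$ be the set of closed connected subgroups $H\ne\{e\},G$ such that $H\cap\Gamma$ is a lattice in $H$ and the group generated by the unipotent one-parameter subgroups of $G$ contained in $H$ acts ergodically on $H/(H\cap\Gamma)$. Choose $p_H\in\bigwedge^{\dim H}\mathfrak g$ representing $\mathrm{Lie}\,H$. We use three known facts.

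* If $W\ne\{e\}$ is a connected unipotent subgroup, then $\overline{W\Gamma}=H\Gamma$ for some $H\in\mathcal H\cup\{G\}$ containing $W$ [Ra].
* Every forward orbit of a unipotent one-parameter group equidistributes in the closure of the full orbit [Ra].
* $\mathcal H$ is countable, and each $\Gamma p_H$ is closed and discrete ([DM, Theorem 3.4], [MS, §§2–3]).

No $H\in\mathcal H$ is normal, since $H\Gamma$ is closed and $\Gamma$ is irreducible. So $\Gamma p_H$ is a test set. Its proportional vectors agree up to sign, since otherwise it would accumulate at $0$. Enumerate these test sets as $\mathcal V_1,\mathcal V_2,\dots$.

**Proposition 5.1.** *Let $B_n$ be admissible for $\nu_n$, with fixed regularity constants, and let $s_n$ be a random point with law $(\nu_n)_{B_n}$. Let $\Phi_n:\mathbb R^d\to G$ and $P_n:\mathbb R^d\to\operatorname{Hom}(\mathbb R^d,\mathfrak g)$ be polynomial maps of bounded degree. Assume:*

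* *$\|P_n\|_{B_n}\asymp1$;*
* *for each fixed $\lambda$, all subsequential limits of values of $P_n$ on $\lambda B_n$ lie in $\mathcal P$;*
* *$\sigma_{\mathcal V_i}(\Phi_n,B_n)\to\infty$ for every $i\ge0$.*

*Then the following hold.*

*(a) The laws of $J_n=(P_n(s_n),\Phi_n(s_n)\Gamma)$ are tight, and every limit law is concentrated on generic jets.*

*(b) If $(P_n',\Phi_n')$ satisfies the same assumptions and $\tau(\Phi_n,\Phi_n',B_n)\to\infty$, then every limit law of $(J_n,J_n')$ is concentrated on unlocked pairs.*

*The maps may also be drawn at random from finite lists, independently of $s_n$, provided the assumptions hold uniformly over the lists.*

Note that $P_n$ need not be the logarithmic derivative of $\Phi_n$.

*Proof.* Tightness follows from (3.2). The assumptions also hold for the balls $3^jB_n$. Pass to a subsequence along which the corresponding laws converge to $\pi_j$, for every $j\ge0$.

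**Linearization.** Let $\mathcal V$ be one of the $\mathcal V_i$, and let $\Psi(P,w)$ be a polynomial map. Put
$$\mathsf n(P,h\Gamma)=\#\{v\in\mathcal V:\Psi(P,hv)=0\}.$$
We claim that
$$\pi_{j+1}(\mathsf n\ge3)=0\quad\Longrightarrow\quad\pi_j(\mathsf n\ge1)=0.\tag{5.1}$$

Fix $T>0$ and $\varepsilon\in(0,1)$. Let $C_\eta$ be the set of $(P,h\Gamma)$ for which at least three $v\in\mathcal V$ satisfy
$$\|hv\|\le T/\varepsilon,\qquad\|\Psi(P,hv)\|\le\eta.$$
By discreteness, the sets $C_\eta$ are closed and decrease to a subset of $\{\mathsf n\ge3\}$ as $\eta\to0$. Choose $\eta$ with $\pi_{j+1}(C_\eta)<\varepsilon$. For large $n$, Lemma 2.3 applies on $3^jB_n$ to
$$f_v=\big(\varepsilon T^{-1}\Phi_nv,\ \eta^{-1}\Psi(P_n,\Phi_nv)\big).$$
Average its estimate if the maps are random, and let $n\to\infty$. We find that the open set
$$\big\{(P,h\Gamma):\|(\varepsilon T^{-1}hv,\ \eta^{-1}\Psi(P,hv))\|<\varepsilon\text{ for some }v\in\mathcal V\big\}$$
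has $\pi_j$-measure $\ll\varepsilon^\delta+\varepsilon$. It contains every point at which some $v$ satisfies $\|hv\|<T$ and $\Psi(P,hv)=0$. Letting $\varepsilon\to0$ and then $T\to\infty$ proves (5.1).

**Proof of (a).** By the assumptions and Lemma 2.1, $P\in\mathcal P\setminus\{0\}$ almost surely for every $\pi_j$. For $H\in\mathcal H$, define $\mathsf n_H$ using $\mathcal V=\Gamma p_H$ and $\Psi(P,w)=(Pe_1\wedge w,\dots,Pe_d\wedge w)$, where $(e_i)$ is the standard basis. Then $\mathsf n_H(P,h\Gamma)\ge1$ means that $W=h^{-1}u_P(\mathbb R^d)h$ lies in a $\Gamma$-conjugate of $H$.

If $\mathsf n_H\ge3$, then $W$ lies in two distinct conjugates $H_1,H_2$. Write $\overline{W\Gamma}=H'\Gamma$. Each $H_i\Gamma$ is closed and $H'$ is connected, so $H'\subset H_1\cap H_2$. Hence $\dim H'<\dim H$ and $\mathsf n_{H'}\ge1$.

Induction on $\dim H$, using (5.1) and countability, gives $\pi_j(\mathsf n_H\ge1)=0$ for all $j$ and $H$. By Ratner's theorem, almost every jet is generic.

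**Proof of (b).** The proof of (5.1) applies verbatim to the joint laws, with $G\times G$ acting on $\operatorname{End}\mathfrak g$ by $(h,h')v=h'vh^{-1}$ and with $\mathcal V=\Gamma$. The assumption on $\tau$ replaces the assumption on $\sigma_{\mathcal V}$. Take $\Psi((P,P'),z)=z\circ P-P'$. Then $\mathsf n\ge1$ exactly for locked pairs.

If $\mathsf n\ge2$, then $h^{-1}u_P(\mathbb R^d)h$ centralizes a nontrivial element of $\Gamma$. By Lemma 3.1, $(P,h\Gamma)$ is not generic. By (a) this has probability zero, so (5.1) finishes the proof. ∎

To a jet $(P,h\Gamma)$ we attach the map $\Phi(s)=u_P(s)h$.

**Lemma 5.2.** *For a generic jet and any test set, $\sigma_{\mathcal V}(\Phi,B(0,\rho))\to\infty$ as $\rho\to\infty$. For two unlocked jets, $\tau(\Phi,\Phi',B(0,\rho))\to\infty$.*

*Proof.* Only finitely many $v\in\mathcal V$ have $\|hv\|\le T$. For each of them, the polynomial $\Phi v$ is nonconstant by Lemma 3.1.

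Likewise, only finitely many $z=h'\gamma h^{-1}$ have $\|z\|\le T$. If $u_{P'}(s)zu_P(-s)$ were constant, then $P'=z\cdot P$, and the jets would be locked. ∎

**Lemma 5.3** (shearing). *Let $P_n\to P$ in $\mathcal P$ and $c_n\to e$ in $G$, with $P_n\ne c_n\cdot P$. Put*
$$q_n(s)=u_{P_n}(s)\,c_n\,u_P(-s).$$
*For every $\varepsilon>0$ there are $\rho_n\to\infty$ with $\|q_n-1\|_{B(0,\rho_n)}=\varepsilon$ for large $n$. Every subsequential limit $z$ of points $q_n(s_n)$ with $|s_n|\le\rho_n$ is unipotent and satisfies $z\cdot P=P$.*

*Proof.* The polynomials $q_n$ are nonconstant and tend to $e$ locally uniformly. This gives $\rho_n$. By Markov's inequality,
$$P_na-q_n\cdot Pa=(\partial_aq_n)q_n^{-1}=O(|a|/\rho_n)$$
on $B(0,\rho_n)$. Hence $z\cdot P=P$.

For unipotence we use only boundedness on $B(0,\rho_n)$. Replacing $P_n$ by $c_n^{-1}\cdot P_n$, we may assume $c_n=e$. Pass to a subsequence with $s_n/\rho_n\to a$. Markov's inequality gives $z=\lim q_n(\rho_na)$. Put $Z=Pa$ and $\Delta_n=\rho_n(P_n-P)a$. If $Z=0$, then $z$ is a limit of unipotent elements, so assume $Z\neq0$.

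The polynomials
$$r_n(t)=q_n(t\rho_na)=\exp\big(t(\rho_nZ+\Delta_n)\big)\exp(-t\rho_nZ)$$
are bounded on $[0,1]$. So are $r_n^{-1}r_n'=\exp(t\rho_nZ)\cdot\Delta_n$. Therefore
$$(\operatorname{ad}Z)^k\Delta_n=O(\rho_n^{-k})\qquad(k\ge0).$$

Complete $Z$ to an $\mathfrak{sl}_2$-triple with neutral element $Z_0$, so that $[Z_0,Z]=2Z$. Put $b_n=\exp(-\frac12(\log\rho_n)Z_0)$. In an irreducible summand of $\mathfrak g$ of highest weight $l$, the component of $\Delta_n$ of weight $l-2k$ is $O(\rho_n^{-k})$. The element $b_n$ multiplies it by $\rho_n^{k-l/2}$. So along a subsequence $b_n\cdot\Delta_n\to\Delta$, where $\Delta$ lies in the trivial summands and commutes with $Z$.

The element $Z+\Delta=\lim b_n\cdot(\rho_nP_na)$ is nilpotent, so $\Delta$ is nilpotent. Finally, $b_nr_n(1)b_n^{-1}\to\exp\Delta$. Thus $z=\lim r_n(1)$ has the characteristic polynomial of a unipotent element. ∎

## 6. Non-lacunary sets

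We prove Proposition 3.3(b). Suppose that $F$ is not lacunary and that no $x\in\operatorname{supp}\mu$ has a dense trajectory. By Baire's theorem there are a closed set $\Omega\subsetneq X$ and an admissible ball $B$ with
$$F\phi(x)\Gamma\subset\Omega\qquad\text{for all }x\in2B\cap\operatorname{supp}\mu.\tag{6.1}$$

### Cubes

Let $\mathcal M$ be the set of measures that are regular at all scales, with the constants of $\mu$, and have $0$ in their support. It is compact in the vague topology. More generally, if $\nu_n$ is regular up to a scale tending to infinity, with these constants, and $0\in\operatorname{supp}\nu_n$, then a subsequence converges to some $\nu\in\mathcal M$. Every point of $\operatorname{supp}\nu$ is then a limit of points of $\operatorname{supp}\nu_n$. Write $\nu-s$ for the translate of $\nu$ by $-s$.

By Lemma 2.1, fix $c>0$ such that
$$\nu_{B'}(\|f\|\ge c\|f\|_{B'})\ge1/2\tag{6.2}$$
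for all $\nu\in\mathcal M$, admissible balls $B'$, and polynomial maps $f:\mathbb R^d\to\operatorname{End}\mathfrak g$ of degree at most $2m$. By Lemma 3.2(i), fix $C$ such that $C^{-1}\le\|g\cdot Y(x)\|/R\le C$ whenever $x\in O$, $g\in F$ and $R\le\|g\|<2R$.

Fix $\varepsilon\in(0,1/2]$. A *$k$-cube* for $\nu\in\mathcal M$ is a tuple $\omega=(P,y;z_1,\dots,z_k)$ such that:

* $(P,y)$ is a jet, called the *base*, with $C^{-1}\le\|P\|\le C$;
* each $z_i\in G$ is unipotent, with $z_i\cdot P=P$ and $c\varepsilon\le\|z_i-1\|\le\varepsilon$;
* $u_P(s)z_1^{e_1}\cdots z_k^{e_k}y\in\Omega$ for all $s\in\operatorname{supp}\nu$ and all $(e_i)\in\{0,1\}^k$.

These conditions are closed in $(\nu,\omega)$. If $s\in\operatorname{supp}\nu$, then
$$s\omega:=(P,u_P(s)y;z_1,\dots,z_k)$$
is a $k$-cube for $\nu-s$.

A family of cubes for the same measure is *free* if the bases are generic and pairwise unlocked. Consider the following statement.

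> $\mathsf S(k,M)$: for every $N$, some $\nu\in\mathcal M$ has a free family consisting of $M$ cubes of dimension $k+1$ and $N$ cubes of dimension $k$.

If $\mathsf S(k,M)$ holds for all $M$, then $\mathsf S(k+1,0)$ holds. Step 1 proves $\mathsf S(0,0)$. Steps 2 and 3 prove that $\mathsf S(k,M)$ implies $\mathsf S(k,M+1)$. We repeatedly use the fact that a point in the support of a limit law is a limit of values of the corresponding random variables.

### Step 1. Magnifying a crowded shell

Fix $N\ge2$. Since $F$ is not lacunary, for each $n$ there are $g_{n,1},\dots,g_{n,N}\in F$ with norms in some interval $[R_n,2R_n)$ and with mutual distances at least $n$. Necessarily $R_n\to\infty$.

Let $B_n$ be the image of $B$ under $x\mapsto R_nx$. Let $\nu_n$ be $R_n^\alpha$ times the image of $\mu$ under this map. Put
$$\Phi_{n,i}(s)=g_{n,i}\phi(s/R_n),\qquad P_{n,i}(s)=R_n^{-1}g_{n,i}\cdot Y(s/R_n).$$
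Thus $P_{n,i}$ is the logarithmic derivative of $\Phi_{n,i}$.

For fixed $\lambda$ and unit vectors $a,a'$, the brackets $[P_{n,i}a,P_{n,i}a']$ and the eigenvalues of $\operatorname{ad}(P_{n,i}a)$ are $O(1/R_n)$ on $\lambda B_n$. Together with Lemma 3.2, this verifies all assumptions of Proposition 5.1.

Along a subsequence, we therefore obtain $s_n\in B_n\cap\operatorname{supp}\nu_n$ such that
$$\nu_n-s_n\to\nu\in\mathcal M,\qquad\big(P_{n,i}(s_n),\Phi_{n,i}(s_n)\Gamma\big)\to(P_i,y_i),$$
where the limit jets are generic and pairwise unlocked.

The derivatives of $P_{n,i}$ are $O(1/R_n)$ on $2B_n$. Integrating the logarithmic derivative along segments gives
$$\Phi_{n,i}(s_n+s)\Gamma\to u_{P_i}(s)y_i$$
locally uniformly in $s$. By (6.1), $u_{P_i}(s)y_i\in\Omega$ for $s\in\operatorname{supp}\nu$. This proves $\mathsf S(0,0)$.

### Step 2. A free family with an accumulation point

Assume $\mathsf S(k,M)$. We construct a free family consisting of $(k+1)$-cubes $\omega'_1,\dots,\omega'_M$ and $k$-cubes $\omega_0,\omega_1,\dots$, such that $\omega_0$ is an accumulation point of $(\omega_l)_{l\ge1}$.

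For each $N$, take $\nu_N$ and a family given by $\mathsf S(k,M)$. By Lemma 5.2, choose $\rho_N$ so large that, on $B(0,\rho_N)$, every base has $\sigma_{\mathcal V_i}\ge N$ for $i\le N$, and every pair of bases has $\tau\ge N$.

Choose $s_N$ with law $(\nu_N)_{B(0,\rho_N)}$. Independently, list the $N$ cubes of dimension $k$ in a uniformly random order. Apply $s_N$ to all cubes, and replace $\nu_N$ by $\nu_N-s_N$.

Apply Proposition 5.1 to the maps attached to the bases $(P,y)$, with the constant fields $P$. By tightness and a diagonal argument, all finite joint distributions converge along a subsequence. The limit is a random measure $\nu\in\mathcal M$ with cubes $\omega'_1,\dots,\omega'_M,\omega_0,\omega_1,\dots$. By the proposition, this family is almost surely free.

The law of $(\omega_l)$ is invariant under finite permutations. Hence, for any open set $E$,
$$\mathbb P(\omega_0\in E,\ \omega_1,\dots,\omega_l\notin E)\le\frac1{l+1}.$$
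Let $l\to\infty$, and let $E$ range over a countable base. Almost surely, every neighbourhood of $\omega_0$ contains another $\omega_l$. The cubes of a free family are distinct, so a typical sample is as required.

### Step 3. Joining two cubes

Take the family from Step 2 and fix $N$. Choose $l_n\ge1$ with $\omega_{l_n}\to\omega_0$. Write $\omega_0=(P,y;z_1,\dots,z_k)$, and write the base of $\omega_{l_n}$ as $(P_n,c_ny)$ with $c_n\to e$. The bases are unlocked, so $P_n\ne c_n\cdot P$. Let $q_n$ and $\rho_n$ be given by Lemma 5.3.

Choose $s_n$ with law $\nu_{B(0,\rho_n)}$, and take a subsequential limit law of
$$\big(\nu-s_n;\ s_n\omega_1',\dots,s_n\omega_M';\ s_n\omega_0,\dots,s_n\omega_N;\ q_n(s_n)\big).$$
By Lemma 5.2 and Proposition 5.1, such a law exists and its cubes are almost surely free. By (6.2), its last coordinate $z$ satisfies $c\varepsilon\le\|z-1\|\le\varepsilon$ with probability at least $1/2$.

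Fix a point of its support with both properties, and points $s_n\in B(0,\rho_n)\cap\operatorname{supp}\nu$ realizing it as a limit. Write
$$\nu-s_n\to\nu^*,\qquad s_n\omega_0\to(P,y^*;z_1,\dots,z_k).$$
Since $u_{P_n}(s_n)c_ny=q_n(s_n)u_P(s_n)y$, we also have
$$s_n\omega_{l_n}\to(P,zy^*;z_1,\dots,z_k).$$
Both limits are $k$-cubes for $\nu^*$. By Lemma 5.3, $z$ is unipotent and fixes $P$. Therefore
$$(P,y^*;z_1,\dots,z_k,z)$$
is a $(k+1)$-cube for $\nu^*$. It has the same base as $\lim s_n\omega_0$, so substituting it for that cube keeps the family free. This proves $\mathsf S(k,M+1)$.

### Step 4. A dense half-orbit in $\Omega$

By induction, for every $\varepsilon$ and $k$, some measure in $\mathcal M$ has a $k$-cube with generic base. Take $\varepsilon=1/n$ and $k$ very large in terms of $n$. Denote the measure by $\nu_n$ and the cube by $(P_n,y_n;z_1,\dots,z_k)$.

The $z_i$ lie in a compact set. By the pigeonhole principle, there are $i_1<\dots<i_{n^2}$ for which the elements $z_{i_j}$ are so close together that
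$$\operatorname{dist}(z_{i_1}\cdots z_{i_j},\,z_{i_1}^j)<1/n\qquad(1\le j\le n^2).$$
Write $z_{i_1}=\exp(t_nZ_n)$, where $Z_n$ is nilpotent, $\|Z_n\|=1$ and $t_n\asymp1/n$. The $z_i$ commute with $u_{P_n}$. Hence, in the quotient metric on $X$,
$$\operatorname{dist}\big(\exp(jt_nZ_n)u_{P_n}(s)y_n,\ \Omega\big)<1/n\qquad(s\in\operatorname{supp}\nu_n,\ 0\le j\le n^2).\tag{6.3}$$

Apply Proposition 5.1(a) to the maps attached to $(P_n,y_n)$, this time with the constant fields $a\mapsto a_1Z_n$. By Lemma 5.2, its assumptions hold on sufficiently large balls about $0$. Along a subsequence we obtain $s_n\in\operatorname{supp}\nu_n$ with
$$Z_n\to Z,\qquad u_{P_n}(s_n)y_n\to y,$$
such that $\exp(\mathbb RZ)y$ is dense in $X$.

Since $t_n\to0$ and $n^2t_n\to\infty$, (6.3) gives $\exp(tZ)y\in\Omega$ for every $t\ge0$. By Ratner's equidistribution theorem, this half-orbit is dense. Thus $\Omega=X$, a contradiction.

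This proves Proposition 3.3(b), and with it Theorems A and B. ∎

## References

[AGK] J. An, L. Guan, D. Kleinbock, *Bounded orbits of diagonalizable flows on $\mathrm{SL}_3(\mathbb R)/\mathrm{SL}_3(\mathbb Z)$*, IMRN (2015).

[BFK] R. Broderick, L. Fishman, D. Kleinbock, *Schmidt's game, fractals, and orbits of toral endomorphisms*, Ergodic Theory Dynam. Systems 31 (2011).

[BFKRW] R. Broderick, L. Fishman, D. Kleinbock, A. Reich, B. Weiss, *The set of badly approximable vectors is strongly $C^1$ incompressible*, Math. Proc. Cambridge Philos. Soc. 153 (2012).

[BKM] V. Bernik, D. Kleinbock, G. Margulis, *Khintchine-type theorems on manifolds: the convergence case for standard and multiplicative versions*, IMRN (2001).

[BNY] V. Beresnevich, E. Nesharim, L. Yang, *Bad(w) is hyperplane absolute winning*, Geom. Funct. Anal. 31 (2021).

[Da] S. G. Dani, *Bounded orbits of flows on homogeneous spaces*, Comment. Math. Helv. 61 (1986).

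[DM] S. G. Dani, G. Margulis, *Limit distributions of orbits of unipotent flows and values of quadratic forms*, Adv. Soviet Math. 16 (1993).

[EKL] M. Einsiedler, A. Katok, E. Lindenstrauss, *Invariant measures and the set of exceptions to Littlewood's conjecture*, Ann. of Math. 164 (2006).

[GR] H. Garland, M. S. Raghunathan, *Fundamental domains for lattices in ($\mathbb R$-)rank 1 semisimple Lie groups*, Ann. of Math. 92 (1970).

[Kl] D. Kleinbock, *An extension of quantitative nondivergence and applications to Diophantine exponents*, Trans. Amer. Math. Soc. 360 (2008).

[KLW] D. Kleinbock, E. Lindenstrauss, B. Weiss, *On fractal measures and Diophantine approximation*, Selecta Math. 10 (2004).

[KM] D. Kleinbock, G. Margulis, *Bounded orbits of nonquasiunipotent flows on homogeneous spaces*, Amer. Math. Soc. Transl. 171 (1996).

[KN] D. Kleinbock, V. Neckrasov, *Bounded trajectories of quasi-rays on homogeneous spaces and Diophantine approximation with weight functions*, arXiv:2607.17021.

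[KRS] A. Käenmäki, T. Rajala, V. Suomala, *Existence of doubling measures via generalised nested cubes*, Proc. Amer. Math. Soc. 140 (2012).

[LMMS] E. Lindenstrauss, G. Margulis, A. Mohammadi, N. Shah, *Quantitative behavior of unipotent flows and an effective avoidance principle*, arXiv:1904.00290.

[Mo] D. W. Morris, *Introduction to Arithmetic Groups*, Deductive Press, 2015.

[MS] S. Mozes, N. Shah, *On the space of ergodic invariant measures of unipotent flows*, Ergodic Theory Dynam. Systems 15 (1995).

[PS] Y. Peres, W. Schlag, *Two Erdős problems on lacunary sequences: chromatic number and Diophantine approximation*, Bull. London Math. Soc. 42 (2010).

[Ra] M. Ratner, *Raghunathan's topological conjecture and distributions of unipotent flows*, Duke Math. J. 63 (1991).

[Sh] R. Shi, *Expanding cone and applications to homogeneous dynamics*, IMRN (2021).

[W1] C. Wu, *Bad(r;s) is hyperplane absolute winning*, arXiv:2609.22016.

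[W2] C. Wu, *Bounded orbits on homogeneous spaces and bounded geodesics on locally symmetric spaces*, arXiv:2610.24979.
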